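\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\ed}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
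\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A Short Proof of the Localization Dichotomy on the Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a recent theorem of Bols: an exponentially local projection $P$ on $l^2(\Z^2)\otimes\C^n$ has an exponentially localized Wannier basis exactly when its Chern number is zero. Using a lattice of flux insertions, we approximate a Chern trivial $P$ in norm by a sum of four block diagonal projections. Orthonormalizing their blocks gives the basis. The proof needs neither Lin's theorem, nor the bulk-boundary correspondence, nor any locality estimate for the smooth functional calculus.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

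A Wannier basis for an insulator is an orthonormal basis of the occupied subspace made of spatially localized states. For a periodic insulator in two dimensions, the Chern number of the Fermi projection $P$ is the only obstruction to choosing these states with exponential decay \cite{BPCMM,MPPT}. Marcelli, Monaco, Moscolari and Panati conjectured that this \emph{localization dichotomy} survives without periodicity \cite{MMMP}. That a localized basis forces the Chern number to vanish was shown in the continuum in \cite{MMP,LS24}. Bols \cite{Bols} recently proved the full conjecture on the lattice $\Z^2$, the hard part being
\[
\Ch(P)=0\quad\Longrightarrow\quad P\text{ has an exponentially localized Wannier basis.}
\]

In this paper we prove the same theorem by a much shorter route. The only results we use without proof are textbook ones: the Schur test, the polar decomposition, the continuous and Borel functional calculi, and the invariance of the Fredholm index under compact perturbations.

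\subsection{Strategy of proof}

We look for an approximation
\begin{equation}\label{eq:goal}
P\approx Q_0+Q_1+Q_2+Q_3
\end{equation}
in operator norm, where each $Q_c$ is a projection which is block diagonal for some tiling of the plane by squares of side $2L$, and $L$ is large (Proposition~\ref{prop:four}). Each $Q_c$ has a basis of compactly supported vectors. Projecting these onto $\Ran P$ and orthonormalizing gives exponential localization directly (Theorem~\ref{thm:existence}).

A slowly varying partition of unity splits $P$ into localized positive operators, and we would like to round these to projections. Rounding is easy where only two functions overlap, but a continuous partition of unity on the plane with uniformly bounded supports always has triple overlaps. We avoid them by giving up continuity at isolated points. We take a map $u$ from the plane to the unit circle with one vortex in each $L\times L$ cell, and pull back a partition of unity $\phi_0,\dots,\phi_3$ on the circle which has only double overlaps.

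Because of its vortices, $u$ does not almost commute with $P$. This is where the Chern number enters. Each vortex is a flux insertion, and if $\Ch(P)=0$ then a polar decomposition repairs it locally (Lemma~\ref{lem:one flux}). Doing this in every cell gives a unitary $U$ which resembles $u$ and almost commutes with $P$ (Proposition~\ref{prop:U}).

It remains to round the operators $p_c=P\phi_c(U)$. To the overlap of $\phi_c$ and $\phi_{c+1}$ we attach a unitary $v_c$. It is almost block diagonal, so it has an approximate logarithm $2\pi\iu k_c$ which is block diagonal. The operators
\[
q_c=p_c+k_c-k_{c-1}
\]
sum to $P$ and satisfy $\ed^{2\pi\iu q_c}\approx\one$. This makes them approximate projections and gives \eqref{eq:goal}.

\subsection{Relation to prior work}

Without periodicity, localized Wannier bases were constructed in one dimension in \cite{NN}, and in two dimensions under a gap assumption on a projected position operator in \cite{LSW}.

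The closest work is \cite{Bols}, which contains the only previous proof of the theorem that we know of. It cuts $P$ into strips, and then cuts each strip again. To make a cut, it converts the Chern number into the flow of a boundary unitary by the bulk-boundary correspondence, decouples this unitary, opens a gap in its spectrum using Lin's theorem on almost commuting matrices \cite{Lin}, and transfers the gap back by a spectral gluing argument. Superpolynomial decay is tracked throughout by Helffer-Sj\"ostrand formulas, and is improved to exponential decay at the end. We make all cuts at once and only track errors in operator norm. Three things carry over from \cite{Bols}. Our $v_c$ are relatives of its boundary unitaries. Our last step, like its last step, is a L\"owdin orthonormalization \cite{Lowdin} controlled by the method of Combes and Thomas \cite{CT}; see also \cite{LS21}. Finally, our proof of the easy implication is that of \cite{Bols}, included for completeness.

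The plan of Sections~\ref{sec:flux} and~\ref{sec:four} is adapted from Friis and R{\o}rdam's proof of Lin's theorem \cite{FR96,FR01}, which was made quantitative in \cite{KS}. They work modulo null sequences, punch holes in the spectrum of a normal element using polar decompositions, and then cut the one-dimensional set that remains. We do this in position space and keep track of locality, without using any result of those papers. The link between Wannier functions and almost commuting matrices is due to Hastings and Loring \cite{Hastings,HL}, and in \cite{HL} a vanishing index is used to produce an angular unitary for matrices almost representing a sphere. Lemma~\ref{lem:one flux} is a form of the fact that a pair of projections of index zero is unitarily equivalent \cite{ASS}. Correcting a self-adjoint element by a logarithm of its exponential is a standard way to lift projections in $C^*$-algebras; compare \cite{BP}. What is new here is the reduction to \eqref{eq:goal} and its direct derivation from a lattice of fluxes.

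\paragraph{Organization of the paper.}
Section~\ref{sec:setup} fixes notation and states the theorem. Section~\ref{sec:flux} constructs the unitary $U$, Section~\ref{sec:four} proves \eqref{eq:goal}, and Section~\ref{sec:exp} extracts the Wannier basis. The converse is in Section~\ref{sec:converse}.

\paragraph{Usage of LLMs.} The argument and the text of this paper were produced by a language model.

\section{Setup and main result}\label{sec:setup}

Let $\caH=l^2(\Z^2)\otimes\C^n$. We write $\psi(x)\in\C^n$ for the components of a vector, $A(x,y)$ for the $n\times n$ blocks of an operator, and $\abs{\cdot}$ for their norms. We identify $\R^2$ with $\C$, and functions on the plane with multiplication operators on $\caH$. The indicator function of a set $S$ is $\one_S$, and $\T$ is the unit circle.

Throughout, $P$ is an \emph{exponentially local} orthogonal projection on $\caH$. That is, for some $C<\infty$ and $\mu>0$,
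\[
\abs{P(x,y)}\le C\ed^{-\mu\abs{x-y}}\qquad\text{for all }x,y\in\Z^2.
\]
Put $P^\perp=\one-P$ and $M=C\sum_{z\in\Z^2}\abs{z}\ed^{-\mu\abs z}$.

The Schur test says that a block matrix has norm at most $m$ if the norms of the blocks in each row, and in each column, sum to at most $m$. In particular,
\begin{equation}\label{eq:schur}
\abs{A(x,y)}\le\varepsilon\abs{x-y}\,\abs{P(x,y)}\ \text{ for all }x,y\quad\Longrightarrow\quad\norm A\le\varepsilon M.
\end{equation}
We also use the elementary inequality
\begin{equation}\label{eq:phase}
\left|\frac{z}{\abs z}-\frac{w}{\abs w}\right|\le\frac{2\abs{z-w}}{\abs z}\qquad(z,w\in\C,\ z\ne0),
\end{equation}
where $w/\abs w$ is read as $1$ if $w=0$.

\subsection{Chern number}\label{subsec:chern}

For $a\in\R^2\setminus\Z^2$ and $r>0$ let
\[
F_a(x)=\frac{x-a}{\abs{x-a}},\qquad \eta_{a,r}=\one_{\{\abs{x-a}\ge r\}}.
\]
The unitary $F_a$ inserts a flux quantum at $a$. By \eqref{eq:schur} and \eqref{eq:phase},
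\begin{equation}\label{eq:commutator}
\norm{[F_a,P]\,\eta_{a,r}}\le 2M/r.
\end{equation}
Since $\one-\eta_{a,r}$ has finite rank, $[F_a,P]$ is compact. As in \cite{Bols}, the \emph{Chern number} is the index of a pair of projections \cite{ASS}:
\[
\Ch(P)=\dim\caN_+-\dim\caN_-,\qquad \caN_\pm=\ker(F_aPF_a^*-P\mp\one).
\]
A difference of two projections has eigenvalue $1$ exactly on the vectors fixed by the first and annihilated by the second. Thus $\caN_+=F_a\Ran P\cap\Ran P^\perp$ and $\caN_-=F_a\Ran P^\perp\cap\Ran P$, and we read off:
\begin{equation}\label{eq:kernels}
\begin{aligned}
PF_aP\text{ on }\Ran P&\quad\text{has kernel }F_a^*\caN_+\text{ and cokernel }\caN_-,\\
P^\perp F_aP^\perp\text{ on }\Ran P^\perp&\quad\text{has kernel }F_a^*\caN_-\text{ and cokernel }\caN_+.
\end{aligned}
\end{equation}
Here cokernel means the kernel of the adjoint. Both operators are unitary modulo compacts, hence Fredholm, and $\Ch(P)$ is the Fredholm index of the first. It does not depend on $a$, because $F_a-F_b$ is compact.

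\subsection{Localized Wannier bases}

\begin{definition}\label{def:wannier}
An \emph{exponentially localized Wannier basis} for $P$ is an orthonormal basis $\{w_\alpha\}_{\alpha\in\caA}$ of $\Ran P$ for which there are centres $x_\alpha\in\R^2$ and constants $C'<\infty$, $\nu>0$ with
\[
\abs{w_\alpha(x)}\le C'\ed^{-\nu\abs{x-x_\alpha}}\qquad\text{for all }x\in\Z^2,\ \alpha\in\caA.
\]
\end{definition}

\subsection{Main result}

Theorems~\ref{thm:existence} and~\ref{thm:converse} below together give the following.

\begin{theorem}[Bols \cite{Bols}]\label{thm:main}
An exponentially local projection $P$ on $l^2(\Z^2)\otimes\C^n$ has an exponentially localized Wannier basis if and only if $\Ch(P)=0$.
\end{theorem}

\section{A lattice of fluxes}\label{sec:flux}

\subsection{Repairing a single flux}

\begin{lemma}\label{lem:one flux}
Suppose $\Ch(P)=0$. For each $a\in\R^2\setminus\Z^2$ there is a unitary $W_a$ which commutes with $P$ and satisfies
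\[
\norm{(W_a-F_a)\eta_{a,r}}=\norm{\eta_{a,r}(W_a-F_a)}\le 4M/r\qquad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
We drop the subscripts. Let $T=PFP+P^\perp FP^\perp$. By \eqref{eq:kernels}, each of the two blocks of $T$ has kernel and cokernel of equal dimension, so its polar part extends to a unitary. Hence $T=W\abs T$ for a unitary $W$ commuting with $P$.

The remainder $F-T=P^\perp FP+PFP^\perp=(P^\perp-P)[F,P]$ satisfies $T^*T+(F-T)^*(F-T)=\one$. Since $(1-t)^2\le1-t^2$ on $[0,1]$, every vector $\psi$ obeys
\[
\norm{(W-T)\psi}=\norm{(\one-\abs T)\psi}\le\norm{(F-T)\psi}=\norm{[F,P]\psi}.
\]
Thus $\norm{(W-F)\eta}\le2\norm{[F,P]\eta}\le 4M/r$ by \eqref{eq:commutator}. The two norms in the statement agree because $(W^*-F^*)\eta=-W^*(W-F)\eta F^*$.
\end{proof}

\subsection{Block diagonal operators at large scales}\label{subsec:scales}

Let $L$ be a positive even integer. The \emph{grid lines} are the lines $x_1=t$ and $x_2=t$ with $t\in\frac12+L\Z$. They cut the plane into square \emph{cells} of side $L$. No lattice site lies on a grid line or at the centre of a cell. If $\Gamma$ is a union of grid lines, put
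\[
\E_\Gamma(A)=\sum_S\one_SA\one_S,
\]
where $S$ runs over the components of $\R^2\setminus\Gamma$. We call $A$ \emph{$\Gamma$-diagonal} if $A=\E_\Gamma(A)$.

We only need identities up to errors which vanish as $L\to\infty$. So let $\caQ$ be the $C^*$-algebra of bounded sequences $(A_L)_L$ of operators on $\caH$, modulo the sequences with $\norm{A_L}\to0$. We suppress the index $L$, and use the same letter for a sequence and its class. Given a union $\Gamma$ of grid lines for each $L$, the classes of $\Gamma$-diagonal sequences form a unital $C^*$-subalgebra $\caD_\Gamma\subset\caQ$. Note that $\caD_{\Gamma'}\subset\caD_\Gamma$ if $\Gamma\subset\Gamma'$. For the full grid we write $\E$ and $\caD$.

A unitary in $\caD_\Gamma$ can be represented by $\Gamma$-diagonal unitaries: any $\Gamma$-diagonal representative is invertible for large $L$, and we take its polar part. Likewise, a projection in $\caD_\Gamma$ can be represented by $\Gamma$-diagonal projections: apply $\one_{(1/2,\infty)}$ to a self-adjoint $\Gamma$-diagonal representative.

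\subsection{Gluing the fluxes}

Define
\[
\tau(t)=\tfrac L2-\dist\bigl(t-\tfrac12,\,2L\Z\bigr),\qquad \zeta(x)=\tau(x_1)+\iu\tau(x_2),\qquad u=\zeta/\abs\zeta.
\]
The map $\zeta$ is $1$-Lipschitz. It folds the plane along the grid lines onto the square $[-\frac L2,\frac L2]^2$, and vanishes only at the centres of the cells. On the cell with centre $a$ it is one of the four maps $\pm(x-a)$, $\pm\overline{(x-a)}$. On that cell, $u$ therefore agrees with one of $\pm F_a$, $\pm F_a^*$. On the grid lines $\abs\zeta\ge L/2$, so \eqref{eq:phase} gives
\begin{equation}\label{eq:slow}
\abs{u(x)-u(z)}\le4\abs{x-z}/L\qquad\text{for $x\in\Z^2$ and $z$ on a grid line.}
\end{equation}

\begin{proposition}\label{prop:U}
Suppose $\Ch(P)=0$. There is a unitary $U\in\caQ$ which commutes with $P$ and has the following property. If $f:\T\to\C$ is a Lipschitz function, independent of $L$, which vanishes on $u(\Gamma)$, then $Pf(U)\in\caD_\Gamma$.
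\end{proposition}

\begin{proof}
For a cell $S$ with centre $a$, let $G_S\in\{\pm F_a,\pm F_a^*\}$ agree with $u$ on $S$, and let $W_S$ be the corresponding element of $\{\pm W_a,\pm W_a^*\}$. Then $W_S$ commutes with $P$, and the bounds of Lemma~\ref{lem:one flux} hold for $W_S-G_S$. Set
\[
U=\sum_S\one_SW_S\one_S\in\caD.
\]

\emph{Inside the cells.} Sites outside $S$ are at distance at least $L/2$ from $a$, so
\[
\norm{[W_S,\one_S]}=\norm{[W_S-G_S,\one-\one_S]}\le16M/L.
\]
Hence $\one_SW_S\one_S$ is unitary on $\Ran\one_S$ and commutes with $\one_SP\one_S$, up to errors $O(1/L)$ which are uniform in $S$. So in $\caQ$, the element $U$ is unitary and commutes with $\E(P)$.

Let $\chi=\one_{\{\abs\zeta\ge L/4\}}$, which equals $\eta_{a,L/4}$ on $S$. Applying Lemma~\ref{lem:one flux} in each cell gives $U\chi=u\chi=\chi U$ in $\caQ$. Approximating by Laurent polynomials, we get
\begin{equation}\label{eq:away}
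f(U)\chi=f(u)\chi=\chi f(U)\qquad\text{in $\caQ$, for all }f\in C(\T).
\end{equation}

\emph{Across the grid lines.} Let $R=P-\E_\Gamma(P)$. Then $R(x,y)=P(x,y)$ if the segment $[x,y]$ contains a point $z\in\Gamma$, and $R(x,y)=0$ otherwise. If there is such a $z$ and $\chi(y)=0$, then $\abs{x-y}\ge\abs{\zeta(z)-\zeta(y)}\ge L/4$. So $\norm{R(\one-\chi)}\le4M/L$ by \eqref{eq:schur}. As $R$ is self-adjoint, $R=R\chi=\chi R$ in $\caQ$, and \eqref{eq:away} yields
\begin{equation}\label{eq:R}
Rf(U)=Rf(u),\qquad f(U)R=f(u)R\qquad\text{in }\caQ.
\end{equation}

First let $\Gamma$ be the full grid. By \eqref{eq:slow} we have $\abs{u(x)-u(y)}\le4\abs{x-y}/L$ whenever $R(x,y)\neq0$. So $[U,R]=[u,R]=0$ in $\caQ$, by \eqref{eq:R} and \eqref{eq:schur}. Thus $U$ commutes with $P=\E(P)+R$.

Now let $\Gamma$ and $f$ be as in the statement. If $R(x,y)\ne0$, then $f(u(z))=0$ at some $z\in[x,y]\cap\Gamma$, and \eqref{eq:slow} gives $\abs{f(u(y))}\le4\Lip(f)\abs{x-y}/L$. So $Rf(U)=Rf(u)=0$ in $\caQ$, again by \eqref{eq:R} and \eqref{eq:schur}. Since $f(U)\in\caD\subset\caD_\Gamma$, we conclude that $Pf(U)=\E_\Gamma(P)f(U)\in\caD_\Gamma$.
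\end{proof}

\section{Decomposition into four block diagonal projections}\label{sec:four}

\begin{proposition}\label{prop:four}
Suppose $\Ch(P)=0$. For each even $L$ there are projections $Q_0,\dots,Q_3$ on $\caH$, each block diagonal for a tiling of the plane by squares of side $2L$, such that as $L\to\infty$,
\[
\norm{Q_0+Q_1+Q_2+Q_3-P}\to0,\qquad\norm{Q_cPQ_d-\delta_{cd}Q_c}\to0\quad\text{for all }c,d.
\]
\end{proposition}

\begin{proof}
Indices are taken modulo $4$. Define open quarter circles $J_c$ and unions of grid lines $\Lambda_c$, $\Gamma_c$ by
\[
J_c=\{\iu^c\ed^{\iu\theta}:\abs\theta<\pi/4\},\qquad
\Lambda_c=\{x:\operatorname{Re}(\iu^{-c}\zeta(x))=L/2\},\qquad
\Gamma_c=\Lambda_{c+1}\cup\Lambda_{c+2}.
\]
The set $\Lambda_c$ is the preimage under $\zeta$ of one side of the square $[-\frac L2,\frac L2]^2$, so $u(\Lambda_c)=\overline{J_c}$. It consists of every second vertical grid line if $c$ is even, and of every second horizontal one if $c$ is odd. Hence $\Gamma_c$ cuts the plane into squares of side $2L$.

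\emph{A partition of unity.} Let $\phi_c\in C(\T)$ rise from $0$ to $1$ along $J_{c-1}$ and fall back to $0$ along $J_c$, linearly in the angle, and vanish on the other half of the circle. Then $\sum_c\phi_c=1$. Let
\[
g_c=\one_{J_c}\cdot\bigl(\ed^{2\pi\iu\phi_{c+1}}-1\bigr).
\]
The map $1+g_c$ wraps $J_c$ bijectively around $\T\setminus\{1\}$ and sends the rest of the circle to $1$. Since $\phi_c+\phi_{c+1}=1$ on $J_c$, we have
\begin{equation}\label{eq:scalar}
\ed^{2\pi\iu\phi_c}=(1+g_{c-1})\overline{(1+g_c)},\qquad g_{c-1}g_c=0.
\end{equation}

Take $U$ from Proposition~\ref{prop:U}. It commutes with $P$, so $\rho(f)=Pf(U)$ is a $*$-homomorphism from $C(\T)$ to $\caQ$. The functions $\phi_c$ and $g_c$ are Lipschitz, and they vanish on $u(\Gamma_c)=\overline{J_{c+1}}\cup\overline{J_{c+2}}$ and on $u(\Gamma_c\cup\Gamma_{c+1})=\T\setminus J_c$ respectively. Therefore
\[
p_c:=\rho(\phi_c)\in\caD_{\Gamma_c},\qquad v_c:=\one+\rho(g_c)\in\caD_{\Gamma_c\cup\Gamma_{c+1}}.
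\]
The $v_c$ are commuting unitaries, $0\le p_c\le\one$, and $\sum_cp_c=P$. By \eqref{eq:scalar}, $\ed^{2\pi\iu p_c}=v_{c-1}v_c^*$.

\emph{Logarithms.} Define $\lambda:\T\to(-\frac12,\frac12]$ by $\ed^{2\pi\iu\lambda(z)}=z$. Since $\abs{\lambda(z)}\le\abs{z-1}$, we can write $\lambda(z)=(z-1)\beta(z)$ with $\beta$ a bounded Borel function. Represent $v_c$ by $(\Gamma_c\cup\Gamma_{c+1})$-diagonal unitaries $V_c$, and let $k_c$ and $b_c$ be the classes of $\lambda(V_c)$ and $\beta(V_c)$. Borel functions act block by block, so $k_c\in\caD_{\Gamma_c\cup\Gamma_{c+1}}$. Moreover,
\[
k_c=k_c^*,\qquad\norm{k_c}\le\tfrac12,\qquad\ed^{2\pi\iu k_c}=v_c,\qquad k_c=\rho(g_c)b_c=b_c\rho(g_c).
\]
The last relation gives $k_{c-1}k_c=b_{c-1}\rho(g_{c-1}g_c)b_c=0$, and taking adjoints, $k_ck_{c-1}=0$.

It also implies that $k_c$ commutes with $\rho(f)$ for every $f\in C(\T)$. Indeed, $fg_c$ is continuous and vanishes outside $J_c$, so $fg_c=h\circ(1+g_c)$ for some $h\in C(\T)$ with $h(1)=0$. Thus $\rho(fg_c)=h(v_c)$. Since $b_c$ commutes with the unitary $v_c$, it commutes with $h(v_c)$, and
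\[
\rho(f)k_c=\rho(fg_c)b_c=b_c\rho(fg_c)=k_c\rho(f).
\]

\emph{Rounding.} Put
\[
q_c=p_c+k_c-k_{c-1}\in\caD_{\Gamma_c}.
\]
The three terms are self-adjoint and commute, so $\ed^{2\pi\iu q_c}=(v_{c-1}v_c^*)\,v_c\,v_{c-1}^*=\one$. Hence the spectrum of $q_c$ consists of integers. It lies in $[-\frac12,\frac32]$, because $0\le p_c\le\one$ and $k_{c-1}k_c=0$ implies $\norm{k_c-k_{c-1}}\le\frac12$. So $q_c$ is a projection.

The logarithms cancel in the sum, leaving $\sum_cq_c=P$. Projections which sum to a projection are mutually orthogonal, so $q_cPq_d=\delta_{cd}q_c$. Representing $q_c$ by $\Gamma_c$-diagonal projections $Q_c$ finishes the proof.
\end{proof}

\section{Exponentially localized Wannier bases}\label{sec:exp}

\begin{theorem}\label{thm:existence}
If $\Ch(P)=0$, then $P$ has an exponentially localized Wannier basis.
\end{theorem}

\begin{proof}
Take $Q_0,\dots,Q_3$ from Proposition~\ref{prop:four}, form the external direct sum $\caK=\bigoplus_c\Ran Q_c$, and define
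\[
\Psi:\caK\to\caH,\qquad\Psi(\xi_0,\dots,\xi_3)=P(\xi_0+\dots+\xi_3).
\]
Then $\Psi^*\Psi$ is the $4\times4$ block matrix $(Q_cPQ_d)$, and $\Psi\Psi^*=P(\sum_cQ_c)P$. By Proposition~\ref{prop:four} we can fix $L$ so large that $\Psi$ is injective and $N=P-\Psi\Psi^*$ has $\norm N\le\frac12$. Since $N=PNP$, we have $\Psi\Psi^*=P(\one-N)$. So $\Phi=(\one-N)^{-1/2}\Psi$ is injective and satisfies $\Phi\Phi^*=P$. This means that $\Phi$ is a unitary map from $\caK$ onto $\Ran P$.

Choose an orthonormal basis for the range of each block of each $Q_c$. Together these form an orthonormal basis $\{\psi_\alpha\}_{\alpha\in\caA}$ of $\caK$. As a vector in $\caH$, each $\psi_\alpha$ is supported in a square of side $2L$, whose centre we call $x_\alpha$. The vectors
\[
w_\alpha=\Phi\psi_\alpha=(\one-N)^{-1/2}P\psi_\alpha
\]
form an orthonormal basis of $\Ran P$.

To see that they decay, let $\omega(x)=\exp(\nu\min\{\abs{x-x_\alpha},r\})$ with $\nu,r>0$. For any operator $A$,
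\[
\abs{(\omega A\omega^{-1}-A)(x,y)}\le\bigl(\ed^{\nu\abs{x-y}}-1\bigr)\abs{A(x,y)}.
\]
If $A$ is $P$ or one of the finite range operators $Q_c$, the Schur test shows that $\norm{\omega A\omega^{-1}-A}\to0$ as $\nu\to0$, uniformly in $\alpha$ and $r$. The same then holds for $N$, which is a polynomial in these operators. Fix $\nu>0$ so that $\norm{\omega P\omega^{-1}}\le2$ and $\norm{\omega N\omega^{-1}}\le\frac34$ for all $\alpha$ and $r$. The power series of $(1-t)^{-1/2}$ has positive coefficients, so $\norm{\omega(\one-N)^{-1/2}\omega^{-1}}\le(1-\frac34)^{-1/2}=2$. Therefore
\[
\norm{\omega w_\alpha}\le4\norm{\omega\psi_\alpha}\le4\ed^{2\nu L}.
\]
Letting $r\to\infty$ gives $\abs{w_\alpha(x)}\le4\ed^{2\nu L}\ed^{-\nu\abs{x-x_\alpha}}$ for all $x$ and $\alpha$.
\end{proof}

\begin{remark}
The decay constants of the basis can be chosen to depend only on $C$ and $\mu$, and in particular not on $n$. Indeed, the estimates of Sections~\ref{sec:flux} and~\ref{sec:four} involve $P$ only through $M$, so they remain valid if $P$ and $n$ vary with $L$ at fixed $C$ and $\mu$. Hence a single $L$ works above for all Chern trivial projections with these constants, since otherwise we could pick a counterexample for each $L$. The choice of $\nu$ depends only on $C$, $\mu$ and $L$.
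\end{remark}

\section{A localized Wannier basis implies Chern triviality}\label{sec:converse}

The following argument is taken from \cite{Bols}. The bound on the density of centres has a continuum precedent in \cite{LS24}.

\begin{theorem}\label{thm:converse}
If $P$ has an exponentially localized Wannier basis, then $\Ch(P)=0$.
\end{theorem}

\begin{proof}
Let $w_\alpha$, $x_\alpha$, $C'$ and $\nu$ be as in Definition~\ref{def:wannier}. Choose $s$ so that every $w_\alpha$ has at least half of its squared norm within distance $s$ of $x_\alpha$. Bessel's inequality gives $\sum_\alpha\abs{w_\alpha(x)}^2\le n$ for each site $x$. Summing over the sites within distance $s$ of a unit square, we see that $x_\alpha$ lies in this square for at most $2n(2s+2)^2$ indices $\alpha$. Consequently the matrix
\[
m(x,\alpha)=\abs{x-x_\alpha}\,\ed^{-\nu\abs{x-x_\alpha}}
\]
has bounded row and column sums.

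Let $\Phi:l^2(\caA)\to\caH$ be the isometry with columns $w_\alpha$. Fix $a\in\R^2\setminus\Z^2$, and let $D$ be the diagonal unitary on $l^2(\caA)$ with entries $(x_\alpha-a)/\abs{x_\alpha-a}$, read as $1$ if $x_\alpha=a$. By \eqref{eq:phase}, the operator $K=F_a\Phi-\Phi D$ satisfies
\[
\abs{K(x,\alpha)}\le\frac{2C'\,m(x,\alpha)}{\abs{x-a}}.
\]
The Schur test gives $\norm{\eta_{a,r}K}=O(1/r)$, so $K$ is compact. Thus $\Phi^*F_a\Phi=D+\Phi^*K$ has Fredholm index zero. This operator is unitarily equivalent to $PF_aP$ on $\Ran P$, whose index is $\Ch(P)$ by \eqref{eq:kernels}.
\end{proof}

\end{document}
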